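\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Eord}{E-ord}
\DeclareMathOperator{\ESing}{E-Sing}
\DeclareMathOperator{\Spec}{Spec}

\title{Resolution of binomial basic objects in arbitrary characteristic.\\ A resolution function without maximal contact.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blanco's theorem that binomial basic objects admit an equivariant algorithm of $E$-resolution in every characteristic.

The resolution function is defined by one recursion, which descends in dimension along the oldest divisors through a point, whatever the ideal may be. No hypersurface of maximal contact is constructed, and the monomial case needs no function of its own. The proof applies to any nonzero ideal.
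\end{abstract}

\section*{Introduction}

Let $J$ be a binomial ideal, $E$ a normal crossing divisor made of coordinate hypersurfaces, and $c$ a positive integer. Blanco \cite[Theorem 4.6]{Bl} proved that the order of $J$ along $E$ can be brought below $c$ by blowing up the maximum loci of equivariant functions. We prove this theorem, together with its complements \cite[Remark 4.8, Proposition 4.9]{Bl}, by means of a simpler function.
\medskip

Blanco adapts the characteristic zero method of Encinas and Hauser \cite{EH}. She uses hypersurfaces of $E$-maximal contact, companion and coefficient ideals, two auxiliary divisors in each dimension, and a separate function $\Gamma$ for the monomial case.
\medskip

The underlying problem is a global form of Hironaka's polyhedra game, which Spivakovsky solved in \cite{Sp} (his strategy is recalled in \cite[\S4.3]{BW}). Global solutions are due to Bierstone and Milman \cite[\S8]{BM} and to Molina-Samper \cite[Theorem 2]{MS}. All three descend along maximal contact and change to another rule in the monomial case. In the global versions the local choices of maximal contact must also be reconciled. The short arguments of Goward \cite{Go} and Zeillinger \cite{Ze} treat an easier problem, in which the centers need not lie in the locus of order at least $c$.
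\medskip

We descend instead along the \emph{oldest} divisors through a point, and we keep the same rule in the monomial case. These divisors are given globally and do not depend on the ideal, so there is nothing to construct, to keep stable or to glue. What is left of maximal contact and of the monomial case is two short paragraphs in the proof of finiteness. That proof rests on an alternative. If some divisor survives forever along a chain of charts, the dimension can be lowered. If none does, the ideal must be monomial and its exponents decrease without end.
\medskip

Several ingredients are borrowed. Formula (\ref{derived}) is Spivakovsky's, built on Hironaka's projection; we change the set from which one projects and the rule for stopping. Giving priority to old divisors is a familiar auxiliary step in resolution algorithms, see \cite{W1,CJS}. Adjoining the exceptional variable before discarding an old one, so that the decrease follows from semicontinuity, is the combinatorial form of W{\l}odarczyk's cobordant blow-up \cite{W2}. The new point, as far as we know, is that age alone can direct the whole descent. The only result used without proof is K\"onig's lemma on infinite trees.
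\medskip

Section \ref{notation} fixes the definitions and section \ref{order} translates them into exponents. The resolution function is constructed in section \ref{function}. Finiteness and the main theorem are proved in section \ref{algorithm}.

\section{Notation and basic definitions}\label{notation}

The field $K$ is algebraically closed, of any characteristic. The following definition covers both the affine and the non affine objects of \cite{Bl}.

\begin{definition}
A \emph{binomial basic object along $E$} (BBOE) of dimension $n$ is a tuple $(W,(J,c),H,E)$. Here $W$ is a regular $K$-variety of dimension $n$, $E$ is a finite set of regular hypersurfaces with normal crossings, $H\subset E$, $J\subset\mathcal O_W$ is a coherent ideal and $c$ is a positive integer. Moreover $W$ is covered by finitely many \emph{charts} $U=\Spec K[x,y]_y$, with all the variables $y$ inverted, such that:
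\begin{itemize}
\item the variables $x_i$ are indexed by the set $\sigma_U$ of members of $E$ that meet $U$, and the member $i$ has equation $x_i=0$ on $U$;
\item $J|_U$ is nonzero and is generated by elements with at most two terms.
\end{itemize}
\end{definition}

\begin{definition}
For $\xi\in W$, let $\sigma(\xi)$ be the set of members of $E$ through $\xi$, and let $\mathfrak p_\xi\subset\mathcal O_{W,\xi}$ be generated by their equations. The \emph{$E$-order} and the \emph{$E$-singular locus} are
$$\Eord_\xi(J)=\max\{m\mid J_\xi\subset\mathfrak p_\xi^m\},\qquad \ESing(J,c)=\{\xi\mid \Eord_\xi(J)\ge c\}.$$
\end{definition}

\begin{definition}
A \emph{permissible center} is a closed subscheme $Z\subset\ESing(J,c)$ that in each chart is empty or of the form $V(x_i: i\in S)$. Let $W'\to W$ be its blow-up, with exceptional divisor $Y$. The \emph{transform} of the BBOE is $(W',(J',c),H',E')$, where $J'=I(Y)^{-c}J\mathcal O_{W'}$, and $H'$, $E'$ consist of $Y$ and the strict transforms of the members of $H$, $E$. An \emph{$E$-resolution} is a finite sequence of such transforms that ends with empty $E$-singular locus.
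\end{definition}

A chart that misses $Z$ remains a chart of $W'$. If $Z\cap U=V(x_i:i\in S)$, then $U$ is replaced by the usual charts $U_i$, $i\in S$. In $U_i$ the variable $x_i$ becomes the equation of $Y$, each $x_j$ with $j\in S\setminus\{i\}$ is replaced by $x_j/x_i$, and the other variables are kept.

\begin{definition}
Along a sequence of transforms, each member of $E$ has a \emph{date}. The initial members have date $0$, the exceptional divisor of the $k$-th blow-up has date $k$, and strict transforms keep their dates. \emph{Older} means of smaller date.
\end{definition}

Note that a hypersurface which is itself blown up has empty strict transform, and returns as $Y$ with a new date.

\begin{definition}
A function is \emph{equivariant} if in each chart it is constant on the orbits of the diagonal torus $(K^*)^n$. These orbits are the sets on which $\sigma(\xi)$ is constant, one for each subset of $\sigma_U$.
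\end{definition}

Such a function is invariant under every diagonal torus action, which is the condition required in \cite{Bl}. These actions preserve permissible centers and lift to diagonal actions on the charts $U_i$.

\section{The $E$-order in terms of exponents}\label{order}

\begin{definition}
A \emph{position} is a pair $P=(\sigma,A)$, where $\sigma$ is a finite set of dated elements and $A$ is a finite set of functions $\sigma\to\mathbb Q_{\ge0}$. For a function $g$ on $\sigma$ and $\rho\subset\sigma$, put $g(\rho)=\sum_{i\in\rho}g(i)$. Write $P|\rho$ for the position obtained by restricting all functions to $\rho$.

The subset $\rho$ is \emph{singular} if $a(\rho)\ge1$ for all $a\in A$. The position is singular if $\sigma$ is.

If $S\subset\sigma$ is singular, the position $P^S$ is obtained by adjoining to $\sigma$ a new element $w$, younger than all the others, and extending each $a\in A$ by
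$$a(w)=a(S)-1.$$
\end{definition}

Choose generators of $J$ on a chart $U$. Let $A_U$ be the set of all $\alpha/c$ such that a monomial $x^\alpha y^\gamma$ occurs in one of them, and put $P_U=(\sigma_U,A_U)$.

\begin{proposition}\label{dictionary}
Let $\xi\in U$ and $\rho=\sigma(\xi)$.
\begin{enumerate}
\item[1)] $\Eord_\xi(J)=c\cdot\min_{a\in A_U}a(\rho)$. Thus $\xi\in\ESing(J,c)$ if and only if $\rho$ is singular.
\item[2)] The functions of $P_U|\rho$ that are minimal for the pointwise order do not depend on the chart, its coordinates or the generators.
\item[3)] If a permissible center meets $U$ in $V(x_i:i\in S)$, then $S$ is singular. For the transformed generators, $P_{U_i}$ is obtained from $P_U^S$ by removing the element $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Grade $R=K[x,y]_y$ by the degree in the variables $x_i$, $i\in\rho$, and let $\mathfrak a$ be an ideal generated by monomials in these variables. Then $R/\mathfrak a$ is graded and free over the domain $R_0$. An element of $R$ that does not vanish at $\xi$ has nonzero component in $R_0$, so it is not a zero divisor on $R/\mathfrak a$. Hence $\mathfrak a\mathcal O_{W,\xi}\cap R=\mathfrak a$. It follows that $J_\xi\subset\mathfrak a\mathcal O_{W,\xi}$ if and only if $\mathfrak a$ contains every monomial of every generator.

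Taking $\mathfrak a=(x_i:i\in\rho)^m$ gives 1). We also see that the minimal functions in 2), multiplied by $c$, are the minimal exponents of the smallest ideal of $\mathcal O_{W,\xi}$ that contains $J_\xi$ and is generated by monomials in the equations of the members of $\rho$. This description involves no choice.

In 3), the set $S$ is singular by 1). In $U_i$ the monomial $x^\alpha$ has exponent $\alpha(S)$ on $Y$ and exponent $\alpha(j)$ on each $j\ne i$. Distinct monomials stay distinct, and division by $I(Y)^c$ turns $\alpha(S)$ into $\alpha(S)-c$. In particular the transform is again a BBOE.
\end{proof}

\section{The resolution function}\label{function}

\subsection{Descent in dimension}

Let $P=(\sigma,A)$ be a singular position with $A\ne\emptyset$, so that $\sigma\neq\emptyset$. Put
$$\mu(i)=\min_{a\in A}a(i),\qquad d(\rho)=\min_{a\in A}(a-\mu)(\rho),\qquad d=d(\sigma).$$
Thus $\mu$ records the common monomial factor and $d$ the order of what remains. Clearly $d(\rho)\le d$. Consider the pairs
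$$(g,q)=(a,1)\quad\text{and}\quad(g,q)=(a-\mu,d),\qquad a\in A.$$
A subset $\rho$ satisfies $g(\rho)\ge q$ for all these pairs exactly when it is singular and $d(\rho)=d$.

\begin{definition}
Let $\tau$ be the set of oldest elements of $\sigma$. The \emph{derived position} is $\partial P=(\sigma\setminus\tau,\partial A)$, where
\begin{equation}\label{derived}
\partial A=\left\{\frac{g|_{\sigma\setminus\tau}}{q-g(\tau)}\ :\ (g,q)\text{ a pair with }g(\tau)<q\right\}.
\end{equation}
\end{definition}

The value $d=0$ is allowed. The pairs $(a-\mu,0)$ then contribute nothing.

Let $\tau\subset\rho\subset\sigma$. The pairs omitted in (\ref{derived}) satisfy $g(\rho)\ge q$ automatically. Therefore
\begin{equation}\label{sing}
\rho\setminus\tau\text{ is singular for }\partial P\iff \rho\text{ is singular for }P\text{ and }d(\rho)=d.
\end{equation}
In particular $\partial P$ is singular. When the conditions in (\ref{sing}) hold, the pairs of $P|\rho$ are the restrictions of those of $P$, so
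\begin{equation}\label{restrict}
\partial(P|\rho)=(\partial P)|(\rho\setminus\tau).
\end{equation}

\subsection{Definition and semicontinuity}

Let $\mathcal I_n$ be the set of sequences in $\mathbb Q\cup\{\infty\}$ whose entries after the first $3n$ are $\infty$, ordered lexicographically.

\begin{definition}\label{deft}
Let $P=(\sigma,A)$ be a singular position with $|\sigma|\le n$. Its \emph{value} $t(P)\in\mathcal I_n$ and its \emph{center} $S(P)\subset\sigma$ are defined recursively. If $A=\emptyset$, then $t(P)=(\infty,\infty,\ldots)$ and $S(P)=\emptyset$. Otherwise, with $e$ the date of the elements of $\tau$,
$$t(P)=\bigl(d,\,-e,\,|\tau|,\ t(\partial P)\bigr),\qquad S(P)=\tau\cup S(\partial P).$$
\end{definition}

\begin{remark}\label{minimal}
The value $t(P)$ determines $|S(P)|$, which is the sum of its finite entries in places $3,6,9,\ldots$

Also, $t(P)$ depends on $A$ only through its minimal elements. Indeed, these determine $\mu$ and $d$. If $g\ge g'$ and $g(\tau)<q$, then $g'(\tau)<q$ and $g/(q-g(\tau))\ge g'/(q-g'(\tau))$. So they determine the minimal elements of $\partial A$ as well, and induction applies.
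\end{remark}

\begin{lemma}\label{semi}
Let $P$ be singular and $S=S(P)$. Then $S$ is singular, and $d(S)=d$ if $A\ne\emptyset$. Every singular subset $\rho$ satisfies $t(P|\rho)\le t(P)$, with equality if and only if $S\subset\rho$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$; the case $A=\emptyset$ is trivial. Since $S\setminus\tau=S(\partial P)$ is singular for $\partial P$, the first assertion follows from (\ref{sing}).

If $d(\rho)<d$ or $\tau\not\subset\rho$, then $S\not\subset\rho$. In this case $t(P|\rho)<t(P)$, because either the first entry is smaller, or it is the same and the oldest elements of $\rho$ are younger or fewer than those of $\sigma$. Otherwise the first three entries agree, and we conclude by (\ref{restrict}) and the induction hypothesis for $\partial P$.
\end{proof}

\subsection{Commutation and decrease}

\begin{lemma}\label{commute}
Let $P$ be singular and $S=S(P)$. Then $P^S$ has the same value and the same center as $P$. If $A\ne\emptyset$, then $\partial(P^S)=(\partial P)^{S\setminus\tau}$, and for $b=a-\mu$ with $a\in A$,
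\begin{equation}\label{vanish}
b(\sigma)=d\ \Longrightarrow\ b(w)=0.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$, and may assume $A\ne\emptyset$. Since $d(S)=d$, we have
$$\mu(w)=\min_{a\in A}a(S)-1=\mu(S)+d-1.$$
Hence $g(w)=g(S)-q$ for the pairs of both kinds.

If $b(\sigma)=d$, then $d=d(S)\le b(S)\le d$, so $b(w)=0$. This proves (\ref{vanish}), and shows that $P^S$ has the same $d$ as $P$. It has the same $\tau$, because $w$ is younger than the other elements. For a pair with $g(\tau)<q$ we have
$$\frac{g(w)}{q-g(\tau)}=\frac{g(S\setminus\tau)}{q-g(\tau)}-1,$$
which says that $\partial(P^S)=(\partial P)^{S\setminus\tau}$. As $S\setminus\tau=S(\partial P)$, the induction hypothesis finishes the proof.
\end{proof}

\begin{definition}
A \emph{move} $P\to P'$ between singular positions consists in forming $P^{S(P)}$ and then removing one element of $S(P)$.
\end{definition}

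\begin{corollary}\label{drop}
A move $P\to P'$ satisfies $t(P')<t(P)$. If it preserves $d$ and the removed element is not in $\tau$, then $\partial P\to\partial P'$ is a move.
\end{corollary}

\begin{proof}
By Lemma \ref{commute}, the position $P^{S(P)}$ has value $t(P)$ and center $S(P)$. Its restriction $P'$ omits an element of that center, so Lemma \ref{semi} gives the inequality. The second assertion follows from Lemma \ref{commute} and (\ref{restrict}).
\end{proof}

\section{The algorithm of $E$-resolution}\label{algorithm}

\subsection{Finiteness}

\begin{proposition}\label{finite}
There is no infinite sequence of moves.
\end{proposition}

\begin{proof}
Suppose that $P_0\to P_1\to\cdots$ is one, with $P_k=(\sigma_k,A_k)$. Moves preserve $|\sigma_k|$, and we take this number as small as possible. Each $A_k$ is nonempty, since $S(P_k)\neq\emptyset$. Moves also preserve a common denominator $N$ of the functions. By Corollary \ref{drop} the number $d\in\frac1N\mathbb N$ never increases, so after discarding initial terms we may assume that it is constant.
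\medskip

\emph{Step 1: every element is eventually removed.} Suppose that an element $u$ is never removed. All elements created after $u$ are younger than $u$, so only finitely many moves remove an element at least as old as $u$. The later moves remove no element of $\tau$. By Corollary \ref{drop} they induce an infinite sequence of moves $\partial P_k\to\partial P_{k+1}$ on smaller sets, against minimality.

Elements of $\sigma_k$ created by different moves have different dates. Discarding initial terms again, we may thus assume that the dates in each $\sigma_k$ are distinct.
\medskip

\emph{Step 2: $d=0$.} Choose $a\in A_0$ such that $b=a-\mu$ satisfies $b(\sigma_0)=d$, and follow it through the moves. If $b(\sigma_k)=d$, then $b$ vanishes at the next new element by (\ref{vanish}). So $b(\sigma_{k+1})\le d$, and equality holds because $d$ is a minimum. Hence $b(\sigma_k)=d$ for all $k$, and $b$ vanishes at every element outside $\sigma_0$. By Step 1, $b(\sigma_k)=0$ for large $k$.
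\medskip

\emph{Step 3: the contradiction.} The equality $d=0$ means that $\mu$ belongs to $A_k$ and is its least element. By (\ref{derived}), the set $\partial A_k$ is empty if $\mu(\tau)\ge1$, and otherwise has the least element $\mu/(1-\mu(\tau))$. Repeating this, one element at a time, we find that $S=S(P_k)$ is the shortest initial segment of $\sigma_k$, in order of date, with $\mu(S)\ge1$. If $j$ is its youngest element, then
$$\mu(w)=\mu(S)-1<\mu(j)\le\max_{i\in\sigma_k}\mu(i).$$
So the maximum of $\mu$ never increases, and it is strictly smaller once all the elements of $\sigma_k$ have been removed. By Step 1 it drops infinitely often, which is impossible in $\frac1N\mathbb N$.
\end{proof}

\subsection{The algorithm}

For a BBOE with dated $E$, a point $\xi\in\ESing(J,c)$ and a chart $U\ni\xi$, define
\begin{equation}\label{tglobal}
t(\xi)=t\bigl(P_U|\sigma(\xi)\bigr).
\end{equation}
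By Proposition \ref{dictionary} and Remark \ref{minimal}, this depends only on $J_\xi$, on $c$ and on the dated divisors through $\xi$.

\begin{theorem}[$E$-resolution of binomial basic objects]\label{main}
For each $n$ there is an algorithm of $E$-resolution of BBOE of dimension $n$, in the following sense.
\begin{itemize}
\item[A)] The set $\mathcal I_n$ is totally ordered and depends only on $n$.
\item[B)] Let $B^{(0)}$ be any BBOE of dimension $n$. Suppose that $r\ge0$, that
$$B^{(0)}\longleftarrow\cdots\longleftarrow B^{(r)}=(W^{(r)},(J^{(r)},c),H^{(r)},E^{(r)})$$
has been constructed, and that $\ESing(J^{(r)},c)\ne\emptyset$. Then (\ref{tglobal}) defines an equivariant function
$$t^{(r)}:\ESing(J^{(r)},c)\longrightarrow\mathcal I_n$$
whose maximum locus $Z^{(r)}$ is a permissible center. Its blow-up extends the sequence equivariantly to $B^{(r+1)}$.
\item[C)] For some $r$ we have $\ESing(J^{(r)},c)=\emptyset$.
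\end{itemize}
\end{theorem}

\begin{proof}
Part A) is clear. In each chart $t^{(r)}(\xi)$ depends only on $\sigma(\xi)$, so $t^{(r)}$ is equivariant and takes finitely many values. Let $U$ be a chart that meets the $E$-singular locus, so that $P_U$ is singular. By Lemma \ref{semi}, the maximum of $t^{(r)}$ on $U$ is $t(P_U)$, and it is attained exactly on $V(x_i:i\in S(P_U))$. Thus $Z^{(r)}\cap U$ is this subspace if $t(P_U)=\max t^{(r)}$, and is empty otherwise. This proves B).

For C), form the forest whose roots are the charts of $B^{(0)}$, and in which a chart $U$ receives the children $U_i$ when it meets a center. If the algorithm did not stop, this forest would be infinite. It has finitely many roots and is finitely branching, so by K\"onig's lemma it would have an infinite branch. Every chart on that branch meets a center and so has a singular position. By Proposition \ref{dictionary}, 3), these positions form an infinite sequence of moves. This contradicts Proposition \ref{finite}.
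\end{proof}

\begin{proposition}\label{properties}
The algorithm of Theorem \ref{main} has the following properties.
\begin{enumerate}
\item[1)] If $\xi\in\ESing(J^{(k)},c)\setminus Z^{(k)}$ and $\xi'$ is the point above it, then $t^{(k+1)}(\xi')=t^{(k)}(\xi)$.
\item[2)] The maxima decrease strictly: $\max t^{(0)}>\max t^{(1)}>\cdots$.
\item[3)] Each $Z^{(k)}$ is regular and equidimensional, and $\max t^{(k)}$ determines its dimension.
\item[4)] Each $t^{(k)}$ is upper semicontinuous.
\item[5)] The algorithm does not depend on the charts, the coordinates, the generators of $J$, or any numbering of $E^{(0)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properties 1) and 5) hold because $t(\xi)$ depends only on $J_\xi$, $c$ and the dated divisors through $\xi$, and all initial dates are $0$.

For 2), a singular chart that misses $Z^{(k)}$ has value less than $\max t^{(k)}$. So does each new singular chart $U_i$, by Corollary \ref{drop}.

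For 3), the center is a coordinate subspace of codimension $|S(P_U)|$ in each chart that it meets. This number is determined by $t(P_U)=\max t^{(k)}$, by Remark \ref{minimal}.

For 4), Lemma \ref{semi} applied to $P_U|\rho'$ gives $t(P_U|\rho)\le t(P_U|\rho')$ for singular subsets $\rho\subset\rho'$. Hence in each chart the set where $t^{(k)}$ is at least a given value is a union of coordinate subspaces.
\end{proof}

\begin{remark}
The number of terms of the generators played no role, so the theorem holds for every nonzero ideal $J$. In particular the hypothesis of \cite[Theorem 4.6]{Bl} that excludes hyperbolic equations $1-\lambda y^\delta$ is not needed.
\end{remark}

\begin{remark}
Our function differs from Blanco's, and it does not aim at a small number of blow-ups. Take $J=(x_1^2-x_2^2x_3)$ and $c=2$ on $\mathbb A^3$, and omit the final entries $\infty$. The maximum value is $(1,0,3)$, attained at the origin. Here $\tau$ contains $V(x_3)$, which does not contain the $E$-singular line $x_1=x_2=0$ and so does not have maximal contact.

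After the first blow-up the singular charts have equations $x_1^2-x_2^2x_w$ and $x_1^2-x_3x_w$, where $x_w$ defines the exceptional divisor. Their values are $(1,0,2)$ and $(1,0,2,0,-1,1)$. The algorithm blows up the line $x_1=x_2=0$ of the first chart, then the origin of the second, and stops. Blowing up the line at the start would have sufficed.
\end{remark}

\end{document}
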